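\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\title{IceCube's sensitivity to $e$--$\mu$ Non-Standard neutrino Interactions
from TeV tracks crossing the Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-Standard Interactions (NSI) of neutrinos with matter offer a way to reconcile the T2K and NOvA measurements of $\delta_{\rm CP}$. With 9.28 years of data, IceCube DeepCore is expected to test the $\varepsilon_{e\tau}$ solution at $4.15\sigma$, but the $\varepsilon_{e\mu}$ solution at only $2.13\sigma$. We show that the TeV muon tracks already recorded by IceCube are a stronger probe of $\varepsilon_{e\mu}$, because this coupling imprints three energy-independent fringes on their zenith distribution. In a simplified detector model that leaves a cubic distortion of this distribution completely free, we derive an analytic lower bound on the expected test statistic. The expected exclusion of the T2K--NOvA best fit rises to at least $5.1\sigma$, or $5.7\sigma$ together with DeepCore. The expected $2\sigma$ bound on $|\varepsilon_{e\mu}|$ improves from $0.11$ to $0.076$, for every phase and both mass orderings.
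\end{abstract}

\section{Introduction and Background}

Many extensions of the Standard Model that give neutrinos mass also give them new couplings to matter, known as Non-Standard Interactions (NSI). These couplings change the potential felt by a neutrino in the Earth. Atmospheric neutrinos cross the Earth along chords of every length and are a natural probe of that potential.

Interest in the flavor-changing couplings has grown because either $\varepsilon_{e\mu}$ or $\varepsilon_{e\tau}$ can remove the $\sim2\sigma$ disagreement between T2K and NOvA on $\delta_{\rm CP}$ \cite{DGP,CP}. For normal ordering, the best fits are $|\varepsilon_{e\mu}|=0.125$ and $|\varepsilon_{e\tau}|=0.22$ \cite{CP}. Jain et al.\ \cite{Jain} found that 9.28 years of DeepCore data would reject these points with $\chi^2=6.81$ ($2.13\sigma$) and $20.62$ ($4.15\sigma$), and would give $|\varepsilon_{e\mu}|<0.11$ at $2\sigma$. The observed 90\% C.L.\ limits on $|\varepsilon_{e\mu}|$ are about $0.15$ from 3 years of DeepCore data \cite{DC3} and $0.12$ from 7.5 years \cite{KKA}. KM3NeT/ORCA finds $0.056$ per down quark \cite{ORCA}, or about $0.17$ in the per-electron normalization used here. Global fits with real couplings \cite{Global} also leave room for a magnitude of $0.125$, as noted in \cite{CP}. None of these analyses settles the $e$--$\mu$ solution.

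Gonzalez-Garcia, Maltoni and Salvado \cite{GMS} pointed out that a flavor-rotated matter potential drives $\nu_\mu\leftrightarrow\nu_e$ transitions that do not fade with energy. The NSI searches with high-energy IceCube tracks \cite{ES,SMPR,ICTeV}, however, addressed the $\mu$--$\tau$ sector. To our knowledge, the sensitivity of these tracks to $\varepsilon_{e\mu}$ has not been evaluated.

In this work, we derive that sensitivity for the 10.7-year track sample of \cite{Sample}. Like those of \cite{Jain}, our results are expected sensitivities in the absence of NSI, not limits from data. They rest on the detector model of Section~\ref{sec:data} instead of a detector simulation, and can be checked by hand from Table~\ref{tab:bins}.

\section{Parameterizing NSI}
\label{sec:nsi}

With $V(x)=\sqrt2G_FN_e(x)$, the Hamiltonian is
\begin{equation}
H=H^{\rm vac}+V(x)\,\mathcal E,\qquad
\mathcal E=\begin{pmatrix}
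1+\varepsilon_{ee}-\varepsilon_{\mu\mu}&\varepsilon_{e\mu}&\varepsilon_{e\tau}\\
\varepsilon_{e\mu}^*&0&\varepsilon_{\mu\tau}\\
\varepsilon_{e\tau}^*&\varepsilon_{\mu\tau}^*&\varepsilon_{\tau\tau}-\varepsilon_{\mu\mu}
\end{pmatrix}.
\end{equation}
As in \cite{Jain}, $\mathcal E$ is constant through the Earth. Standard Interactions (SI) correspond to $\mathcal E={\rm diag}(1,0,0)$.

At TeV energies $H^{\rm vac}$ is about one percent of $V$. Without it, the Hamiltonians at different points commute. For any density profile, the evolution operator is then $e^{-i\mathcal E\Phi}$, where $\Phi=\int_0^LV\,dx$. Suppose that
\[
\nu_\mu=\sqrt p\,v+\sqrt{1-p}\,u,
\]
where $v$ and $u$ are orthonormal eigenvectors of $\mathcal E$ whose eigenvalues differ by $\omega$. Up to a phase, the survival amplitude is $S_0=p\,e^{-i\omega\Phi/2}+(1-p)\,e^{i\omega\Phi/2}$. Hence
\begin{equation}
1-P_{\mu\mu}=A f,\qquad A=4p(1-p),\qquad f=\sin^2\frac{\omega\Phi}{2},
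\label{eq:fringe}
\end{equation}
for neutrinos and antineutrinos alike.

Two cases have this form. If $\varepsilon_{e\mu}$ is the only non-zero coupling, diagonalizing the $e$--$\mu$ block gives
\begin{equation}
\omega=\sqrt{1+4|\varepsilon_{e\mu}|^2},\qquad A=4|\varepsilon_{e\mu}|^2/\omega^2 .
\label{eq:emu}
\end{equation}
The T2K--NOvA best fit has $\omega=1.031$ and $A=1/17$. The second case is the Generalized Matter Potential (GMP) \cite{GMS}. There $\mathcal E=\varepsilon\,vv^\dagger$ up to a multiple of the identity, and up to phases $v=(\cos\varphi_{12}\cos\varphi_{13},\,\sin\varphi_{12}\cos\varphi_{13},\,\sin\varphi_{13})$. This gives
\begin{equation}
\omega=|\varepsilon|,\qquad p=\sin^2\varphi_{12}\cos^2\varphi_{13}.
\label{eq:gmp}
\end{equation}
Equation~\eqref{eq:fringe} is the energy-independent oscillation described in \cite{GMS}. If $\varepsilon_{e\tau}$ is the only coupling, $\nu_\mu$ is an eigenvector of $\mathcal E$ and the effect is absent.

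We also need the first correction in $H^{\rm vac}$. Let $\phi(x)=\int_0^xV\,dx'$. First-order perturbation theory adds to $S_0$ the term
\[
-iL\left[pH^{\rm vac}_{vv}e^{-i\omega\Phi/2}+(1-p)H^{\rm vac}_{uu}e^{i\omega\Phi/2}\right]
-i\sqrt A\,I\,{\rm Re}\,H^{\rm vac}_{uv},
\qquad I=\int_0^Le^{i\omega(\phi-\Phi/2)}dx .
\]
The integral $I$ is real because the density is symmetric about the midpoint of the chord. The correction to $1-P_{\mu\mu}$ is therefore
\begin{equation}
\delta=\frac A2\,(H^{\rm vac}_{vv}-H^{\rm vac}_{uu})\,L\sin\omega\Phi
+2\sqrt A\,(1-2p)\,I\,{\rm Re}\,H^{\rm vac}_{uv}\,\sin\frac{\omega\Phi}2 ,
\label{eq:first}
\end{equation}
with the opposite sign for antineutrinos. We neglect second-order terms. The largest is the ordinary $\nu_\mu\to\nu_\tau$ loss, about $0.0016\cos^2\theta\,({\rm TeV}/E)^2$ at zenith angle $\theta$. It is smooth in $\theta$ and is present under both hypotheses.

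We approximate the Earth \cite{PREM} by three shells, with outer radii of about 6371, 5700 and 3490~km. Their densities are 3.3, 5.0 and 11.5~g/cm$^3$, and their electron fractions are 0.497, 0.497 and 0.467. With $c=-\cos\theta$,
\begin{equation}
\Phi(c)=8.08\,c+4.16\sqrt{c^2-0.2}+14.2\sqrt{c^2-0.7},
\label{eq:Phi}
\end{equation}
where a root is omitted if its argument is negative. Since $\Phi(1)=19.6$, Eq.~\eqref{eq:fringe} goes through three full periods between the horizon and the nadir when $\omega\simeq1$.

Reference~\cite{ICTeV} reports that the couplings other than $\varepsilon_{\mu\tau}$ and $\varepsilon_{\tau\tau}$, set to the limits of the time, cause less than 0.2\% disappearance in the TeV sample. We cannot reproduce this for $\varepsilon_{e\mu}$, since Eq.~\eqref{eq:emu} gives $A=8\%$ at $|\varepsilon_{e\mu}|=0.15$. We do reproduce their $\mu$--$\tau$ signal. For $\varepsilon_{\mu\tau}=0.0031$ per down quark, the same evolution operator gives $\sin^2(3\times0.0031\times19.6)=3.3\%$, against their 3.2\%.

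\section{Data selection}
\label{sec:data}

The sample of \cite{Sample} contains 368,071 upgoing tracks with reconstructed energies from 0.5 to 100~TeV, and has a $\nu_\mu$ purity of 99.9\%. It has two advantages over a DeepCore sample besides its size. The tracks point well enough to resolve the fringes. The $\nu_e$ flux at these energies is also too small for $\nu_e\to\nu_\mu$ transitions to fill them in.

We sum over energy and use 20 equal bins in $c$, as in \cite{ICTeV}, with centers $c_i=0.05\,(i-\frac12)$. Our detector model consists of five assumptions.

\begin{enumerate}
\item[(a)] \emph{Rate.} The SI expectation is $N_i=39{,}800/(1+3c_i)$. This sums to the size of the sample and falls by a factor of four from the horizon to the nadir. The shape is our assumption, so we also give results for only 7000 events in each bin. We neglect the slope of the rate when averaging over a bin or smearing across its edges.

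\item[(b)] \emph{Refilling.} Other flavors replace at most 10\% of the lost tracks. Unitarity gives $P_{e\mu}+P_{\tau\mu}=1-P_{\mu\mu}$, so the flux ratios control this fraction. The conventional $\nu_e/\nu_\mu$ ratio near 1~TeV is about 0.05 \cite{Honda}, and non-conventional fluxes supply 1.3\% of the sample \cite{Sample}.

\item[(c)] \emph{Resolution.} The zenith error is Gaussian with $\sigma_\theta=1^\circ$, so $\sigma_c=0.017\sqrt{1-c^2}$. IceCube quotes $\sigma_c$ between 0.005 and 0.015 for such tracks \cite{Sterile}.

\item[(d)] \emph{Energy.} In every direction $|\langle\pm1/E\rangle|\le0.5~{\rm TeV}^{-1}$, where the sign distinguishes neutrinos from antineutrinos. For a $2:1$ mixture with a common spectrum, this allows $\langle1/E\rangle$ up to $1.5~{\rm TeV}^{-1}$.

\item[(e)] \emph{Systematics.} The fractional error on $N_i$ has three parts. The first is an arbitrary cubic polynomial $q(c_i)$ with no prior, which represents flux and efficiency errors. The second is an absorption error $a\Phi_i$, where $\Phi_i$ is the bin average of $\Phi$. Its prior width is $\sigma_a=10^{-3}$, or 2\% at the nadir. The third is an independent error $\sigma_u=0.5\%$ in each bin.
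\end{enumerate}

Absorption and neutral-current energy loss act equally on $\nu_e$ and $\nu_\mu$ at these energies. They commute with the energy-independent flavor evolution, so their nominal effect is contained in $N_i$.

\section{Sensitivities}

We take the SI expectation as the data. Let $d_i$ be the fractional deficit that an NSI hypothesis predicts in bin $i$. Our Test Statistic (TS) is the usual $\chi^2$ with linear pulls \cite{Pulls},
\begin{equation}
\chi^2=\min_{q,a}\left[\sum_{i=1}^{20}\frac{\big(d_i-q(c_i)-a\Phi_i\big)^2}{\sigma_i^2}
+\frac{a^2}{\sigma_a^2}\right],\qquad \sigma_i^2=\frac1{N_i}+\sigma_u^2 .
\label{eq:TS}
\end{equation}
We will show that, for $1\le\omega\le1.05$ and $v$ within $11^\circ$ of $\nu_e$,
\begin{equation}
\sqrt{\chi^2}\;\ge\;\frac{22.5\,A-0.41\sqrt A}{\sigma_T},\qquad \sigma_T^2=0.0495 .
\label{eq:main}
\end{equation}
In the case of Eq.~\eqref{eq:emu}, both conditions hold for $|\varepsilon_{e\mu}|\le0.16$.

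\begin{table}[t]
\centering\small
\begin{tabular}{rrrrcccc}
\toprule
$i$&$w_i$&$\Phi_i$&$\lambda_i$&$s_i(0.95)$&$s_i(1.00)$&$s_i(1.05)$&$s_i(1.10)$\\
\midrule
1&$2$&0.20&9&0.012&0.013&0.015&0.016\\
2&$-3$&0.61&8&0.083&0.092&0.101&0.110\\
3&$-3$&1.01&8&0.215&0.236&0.258&0.280\\
4&$-1$&1.41&8&0.388&0.422&0.457&0.492\\
5&$0$&1.82&8&0.577&0.622&0.665&0.706\\
6&$3$&2.22&8&0.756&0.801&0.843&0.880\\
7&$6$&2.63&8&0.897&0.932&0.960&0.980\\
8&$5$&3.03&7&0.980&0.994&0.996&0.987\\
9&$5$&3.44&24&0.992&0.973&0.941&0.896\\
10&$-2$&4.48&14&0.711&0.610&0.504&0.400\\
11&$-7$&5.38&11&0.310&0.198&0.108&0.048\\
12&$-11$&6.15&10&0.057&0.016&0.020&0.068\\
13&$-7$&6.87&9&0.023&0.091&0.206&0.355\\
14&$-1$&7.56&7&0.193&0.356&0.539&0.716\\
15&$5$&8.23&6&0.483&0.681&0.848&0.956\\
16&$8$&8.89&5&0.776&0.924&0.988&0.958\\
17&$4$&9.93&30&0.868&0.837&0.737&0.593\\
18&$1$&13.77&10&0.214&0.395&0.605&0.747\\
19&$3$&16.43&5&0.903&0.797&0.510&0.232\\
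20&$-7$&18.58&--&0.344&0.096&0.176&0.509\\
\midrule
\multicolumn{4}{l}{$F=\sum_i w_is_i$}&24.3&28.9&28.5&23.9\\
\multicolumn{4}{l}{$F_+=\sum_{w_i>0}w_is_i$}&32.6&34.8&35.2&34.2\\
\multicolumn{4}{l}{$B=\sum_i|w_i|(s_i+b_i\sqrt{s_i})$}&57.2&55.7&57.5&61.4\\
\bottomrule
\end{tabular}
\caption{Weights $w_i$ and bin averages for Eq.~\eqref{eq:Phi}. Here $s_i(\omega)$ is the average of $\sin^2(\omega\Phi/2)$ over bin $i$, accurate to about $0.001$. The averages are elementary for $i\le8$. Elsewhere we expand about the mean $\Phi$ for mantle chords, and use three-point Gaussian quadrature in $\sqrt{c^2-0.7}$ for core chords. The quantities $\lambda_i$ and $b_i$ are defined in the text.}
\label{tab:bins}
\end{table}

\paragraph{Removing the systematics.}
The integer weights $w_i$ in Table~\ref{tab:bins} form a matched filter: they approximate the weighted residual of a cubic fit to the fringes. They satisfy exactly
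\[
\sum_i w_i\,i^k=0\qquad(k=0,1,2,3),
\]
so they annihilate every cubic $q$. Writing $r_i=d_i-q(c_i)-a\Phi_i$, we have $\sum w_id_i=\sum w_ir_i+a\sum w_i\Phi_i$. Applying the Cauchy--Schwarz inequality at the minimum of Eq.~\eqref{eq:TS} gives
\begin{equation}
\sum_iw_id_i\le\sigma_T\sqrt{\chi^2},\qquad
\sigma_T^2=\sum_iw_i^2\sigma_i^2+\sigma_a^2\Big(\sum_iw_i\Phi_i\Big)^2 .
\label{eq:CS}
\end{equation}
From the table, $\sum w_i^2=506$, $\sum w_i^2(1+3c_i)=1414$ and $\sum w_i\Phi_i=-36.0$. Thus $\sigma_T^2=0.03553+0.01265+0.00130=0.0495$. It remains to bound $\sum w_id_i$ from below.

\paragraph{The ideal signal.}
With $d_i=As_i(\omega)$, the sum would be $AF(\omega)$. The cubic through the four tabulated values of $F$ is concave on $[0.95,1.10]$. The fourth derivative of $F$ is at most $\frac12\sum|w_i|\langle\Phi^4\rangle_i<6.5\times10^5$ in magnitude. The interpolation error is therefore below 0.1 on the middle interval and below 0.2 on the outer ones. It follows that
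\begin{equation}
F\ge28.4\ \text{ on }[1,1.05],\qquad F\ge23.7\ \text{ on }[0.95,1.10].
\label{eq:F}
\end{equation}
We now subtract the effects of (b), (c) and (d), each taken in its least favorable direction. We neglect only the smearing of the small correction (d).

\paragraph{Refilling.}
By (b), $d_i$ lies between 0.9 and 1 times the average of $1-P_{\mu\mu}$ in the bin. We obtain a lower bound by multiplying the positive weights by 0.9. This reduces the sum by $0.1AF_+\le3.6A$. It increases neither $|w_i|$ nor $|w_{i+1}-w_i|$, so the original weights can be used in the next two estimates.

\paragraph{Resolution.}
Smearing exchanges equal numbers of events across a bin edge $c_e$. Two events at $c<c_e<c'$ differ in $f$ by at most $\frac\omega2[\Phi(c')-\Phi(c)]$. For the Gaussian kernel $K$,
\[
\iint_{c<c_e<c'}K(c'-c)\,[\Phi(c')-\Phi(c)]\,dc\,dc'=\frac{\sigma_c^2}2\,\overline{\Phi'} ,
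\]
where $\overline{\Phi'}$ is the average of $\Phi'(y)$ with the normalized weight
\[
\frac2{\sigma_c^2}\int_{|y-c_e|}^\infty\big(z-|y-c_e|\big)K(z)\,dz .
\]
The entry $\lambda_i$ in Table~\ref{tab:bins} is an upper bound on $(1-c_e^2)\overline{\Phi'}$ at the upper edge of bin $i$. The average is essentially the local slope, except at $c_e=0.45$ and $0.85$. These edges lie next to shell boundaries, and the integral gives about 23 and 28 there.

The exchange shifts the two adjacent bin averages in opposite directions, by at most $\omega\sigma_\theta^2\lambda_i/(4\times0.05)$. The horizon edge can be ignored because $f\simeq0$ on both sides. Since $\sum\lambda_i|w_{i+1}-w_i|=741$, smearing reduces the sum by less than $1.3A$ for $\omega\le1.1$.

\paragraph{Finite energy.}
Let $\Delta=|\Delta m^2_{31}|/2E$ with $|\Delta m^2_{31}|=2.5\times10^{-3}~{\rm eV}^2$, and let $V_1$ be the potential in the outer shell. At 1~TeV, $\Delta L=0.081\,c$ and $\Delta/V_1=0.010$. The three shell potentials are in the ratio $8.08:12.24:26.44$. Integrating shell by shell,
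\[
I=\frac2{\omega V_1}\left[\sin\frac{\omega\Phi}2-0.340\sin\frac{\omega\Phi^{(2)}}2
-0.355\sin\frac{\omega\Phi^{(3)}}2\right],
\]
where $\Phi^{(2)}$ and $\Phi^{(3)}$ are the parts of $\Phi$ accumulated inside the second and third radii. Hence $|I|\le2(\sqrt f+b_i)/(\omega V_1)$. Here $b_i=0$ for $i\le8$, $b_i=0.34$ for $9\le i\le16$, and $b_i=0.70$ for $i\ge17$.

The diagonal elements obey $|H^{\rm vac}_{vv}-H^{\rm vac}_{uu}|\le\Delta$. If $v$ is within $11^\circ$ of $\nu_e$, its overlap with $\nu_3$ is at most $\sin(\theta_{13}+11^\circ)$, where $\theta_{13}=8.6^\circ$. Since $u\perp v$,
\[
|H^{\rm vac}_{uv}|\le\frac\Delta2\left[\sin39.2^\circ+\frac{\Delta m^2_{21}}{|\Delta m^2_{31}|}\right]<\frac\Delta3 .
\]
These bounds hold for any $\theta_{23}$, any $\delta_{\rm CP}$, any NSI phases and either ordering. Inserting them in Eq.~\eqref{eq:first} and averaging with (d) gives
\[
|\langle\delta\rangle|\le0.021\,cA+0.0067\,\frac{\sqrt A}{\omega}\,\big(f+b_i\sqrt f\big).
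\]
The bin average of $\sqrt f$ is at most $\sqrt{s_i}$. The table gives $\sum|w_i|c_i=47.2$ and $B\le61\,\omega$. This correction thus reduces the sum by at most $1.0A+0.41\sqrt A$.

Collecting the terms,
\[
\sum_iw_id_i\ge(28.4-3.6-1.3-1.0)\,A-0.41\sqrt A ,
\]
which with Eq.~\eqref{eq:CS} establishes Eq.~\eqref{eq:main}. On the wider range $0.95\le\omega\le1.10$, the coefficient 22.5 becomes 17.8. Without the condition on $v$, the general bound $|H^{\rm vac}_{uv}|\le\Delta/2$ replaces 0.41 by 0.62.

\paragraph{Results.}
We first consider the GMP at the standard strength $|\varepsilon|=1$. Equation~\eqref{eq:main} gives $\chi^2>1$ once $\sqrt A>0.109$. Take $|\varphi_{13}|\le9.3^\circ$, which contains the $1\sigma$ range of \cite{Jain}. By Eq.~\eqref{eq:gmp}, the $1\sigma$ interval around SI then lies within $|\varphi_{12}|<3.2^\circ$, for all values of the CP phases. The DeepCore interval is $(-4.15^\circ,4.72^\circ)$ \cite{Jain}. This comparison is only indicative, because we have not profiled over $\varepsilon$.

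For $\varepsilon_{e\mu}$ the comparison is direct, since both analyses vary this coupling alone. At the T2K--NOvA best fit, $A=1/17$ and Eq.~\eqref{eq:main} gives
\begin{equation}
\chi^2\ge30.2 .
\end{equation}
With two degrees of freedom, the convention of \cite{Jain}, this corresponds to $5.1\sigma$. The TS exceeds 4 once $\sqrt A>0.150$, so the expected $2\sigma$ bound is
\begin{equation}
|\varepsilon_{e\mu}|<0.076
\end{equation}
for every phase. At 90\% C.L.\ with two degrees of freedom, the bound is $0.079$. Equation~\eqref{eq:main} covers magnitudes up to 0.16, and larger ones are already excluded \cite{DC3,KKA}. Without the three worst-case subtractions, the same weights would give $\chi^2\ge56$ and a $2\sigma$ bound of $0.063$.

The DeepCore and TeV samples cover separate energy ranges, and our TS shares no prior with the DeepCore fit. The minimum of a sum is at least the sum of the minima. A joint analysis would therefore reject the best fit with $\chi^2\ge30.2+6.81>37$, or $5.7\sigma$.

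\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
&$\sigma_T^2$&$\chi^2$ at best fit&Significance&$2\sigma$ bound on $|\varepsilon_{e\mu}|$\\
\midrule
DeepCore, 9.28 years \cite{Jain}&--&6.81&$2.13\sigma$&0.11\\
\midrule
TeV tracks, baseline&0.0495&$\ge30.2$&$\ge5.1\sigma$&0.076\\
\quad $\sigma_u=0$&0.0368&$\ge40.6$&$\ge6.0\sigma$&0.071\\
\quad $\sigma_u=1\%$&0.0874&$\ge17.1$&$\ge3.7\sigma$&0.088\\
\quad 7000 events per bin&0.0862&$\ge17.3$&$\ge3.7\sigma$&0.087\\
\quad $\Phi$ rescaled by up to $\pm5\%$&0.0495&$\ge18.1$&$\ge3.8\sigma$&0.087\\
\bottomrule
\end{tabular}
\caption{Expected rejection of $|\varepsilon_{e\mu}|=0.125$ and expected bounds in the SI case. Each indented row changes one assumption and keeps the weights fixed. The last row uses the second bound in Eq.~\eqref{eq:F}.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} shows how these results depend on our assumptions. The TeV sample remains more sensitive than DeepCore in every case, including the one that keeps only 140,000 of its events. The uncorrelated error would have to reach about 1.9\% in every bin, on top of the free cubic, for our lower bound to fall to the DeepCore value.

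As a check on (e), we can apply Eq.~\eqref{eq:TS} to the $\mu$--$\tau$ signal $d_i\simeq9|\varepsilon_{\mu\tau}|^2\langle\Phi^2\rangle_i$, normalized per down quark. A weighted cubic fit gives a 90\% C.L.\ sensitivity of about $0.005$. With its full treatment of systematics and a smaller sample, IceCube obtained $-0.0041\le\varepsilon_{\mu\tau}\le0.0031$ \cite{ICTeV}. For this signal, our model gives the weaker constraint.

\section{Conclusions}

We have derived an analytic lower bound on the sensitivity of IceCube's TeV tracks to $e$--$\mu$ NSI. In the absence of NSI, and within the model of Section~\ref{sec:data}, the existing 10.7-year sample would give $|\varepsilon_{e\mu}|<0.076$ at $2\sigma$, compared with $0.11$ from DeepCore. It would reject the normal-ordering T2K--NOvA best fit at $5.1\sigma$ or more, compared with $2.13\sigma$. We obtain no improvement for $\varepsilon_{e\tau}$, $\varphi_{13}$ or $\varepsilon$, and our bound does not reach the smaller inverted-ordering best fit, $|\varepsilon_{e\mu}|=0.05$ \cite{CP}.

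An observed limit will require the measured zenith distribution and the collaboration's detector simulation, but no new data. Together with DeepCore's reach in $\varepsilon_{e\tau}$, such an analysis should allow IceCube to test both normal-ordering NSI solutions of the T2K--NOvA tension at more than $4\sigma$.

\begin{thebibliography}{99}\small
\bibitem{DGP} P.B.~Denton, J.~Gehrlein and R.~Pestes, Phys.\ Rev.\ Lett.\ \textbf{126} (2021) 051801; S.S.~Chatterjee and A.~Palazzo, Phys.\ Rev.\ Lett.\ \textbf{126} (2021) 051802.
\bibitem{CP} S.S.~Chatterjee and A.~Palazzo, Phys.\ Rev.\ D \textbf{110} (2024) 113002 [arXiv:2409.10599].
\bibitem{Jain} S.~Jain, V.~Palusova, T.~Ehrhardt, S.~B\"oser and F.~Halzen, for the IceCube Collaboration, \emph{IceCube DeepCore's sensitivity to Non-Standard neutrino Interactions in the Earth}, arXiv:2601.22374.
\bibitem{DC3} IceCube Collaboration, Phys.\ Rev.\ D \textbf{104} (2021) 072006 [arXiv:2106.07755].
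\bibitem{KKA} J.~Krishnamoorthi, A.~Kumar and S.K.~Agarwalla, arXiv:2604.16157.
\bibitem{ORCA} KM3NeT Collaboration, \emph{Search for non-standard neutrino interactions with the first six detection units of KM3NeT/ORCA}, arXiv:2411.19078.
\bibitem{Global} P.~Coloma et al., \emph{Global constraints on non-standard neutrino interactions with quarks and electrons}, arXiv:2305.07698.
\bibitem{GMS} M.C.~Gonzalez-Garcia, M.~Maltoni and J.~Salvado, JHEP \textbf{05} (2011) 075 [arXiv:1103.4365].
\bibitem{ES} A.~Esmaili and A.Yu.~Smirnov, \emph{Probing non-standard interaction of neutrinos with IceCube and DeepCore}, arXiv:1304.1042.
\bibitem{SMPR} J.~Salvado, O.~Mena, S.~Palomares-Ruiz and N.~Rius, JHEP \textbf{01} (2017) 141 [arXiv:1609.03450].
\bibitem{ICTeV} IceCube Collaboration, Phys.\ Rev.\ Lett.\ \textbf{129} (2022) 011804 [arXiv:2201.03566].
\bibitem{Sample} IceCube Collaboration, \emph{Methods and stability tests associated with the sterile neutrino search using improved high-energy $\nu_\mu$ event reconstruction in IceCube}, arXiv:2405.08077.
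\bibitem{PREM} A.M.~Dziewonski and D.L.~Anderson, Phys.\ Earth Planet.\ Inter.\ \textbf{25} (1981) 297.
\bibitem{Honda} M.~Honda et al., Phys.\ Rev.\ D \textbf{75} (2007) 043006.
\bibitem{Sterile} IceCube Collaboration, Phys.\ Rev.\ Lett.\ \textbf{125} (2020) 141801 [arXiv:2005.12942].
\bibitem{Pulls} G.L.~Fogli, E.~Lisi, A.~Marrone, D.~Montanino and A.~Palazzo, Phys.\ Rev.\ D \textbf{66} (2002) 053010.
\end{thebibliography}

\end{document}
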